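\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\FAP}{\mathrm{FAP}}

\begin{document}

\title{Sharp False-Alarm Bounds for Log-Periodicity in Correlated Noise\\
and the Precursors of the 1995 Kobe Earthquake}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The confidence level of $99.99\%$ attached to log-periodic ion concentrations before the Kobe earthquake was obtained from synthetic white noise. We prove a closed-form bound on the false-alarm probability of the highest Lomb peak which holds at finite sample size, for uneven sampling and for Gaussian noise with arbitrary correlations. The white-noise formula of Davies and Baluev remains valid when the number of points is replaced by the effective rank of the covariance, up to a factor which never exceeds $\sqrt\pi$ and tends to $1$ for high peaks. Neither the exponent nor the limiting prefactor can be improved, and only a lower bound on the effective rank is needed. We then treat the three-point smoothing applied to the Kobe data. For dates evenly spaced in log-time, it raises the false-alarm probability of the published criterion from about $10^{-4}$ to more than $10^{-3}$. We give a threshold that provably restores the claimed confidence.
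\end{abstract}

Claims of earthquake precursors have always been judged by the probability that noise alone could have produced them. This probability is difficult to assess. Geophysical records are short and unevenly sampled, and their noise has correlations that are poorly known. Smoothing and de-trending add further correlations before any test is made.

A well-documented case is the chemistry of the ground water near the epicenter of the Kobe earthquake of January 17, 1995 \cite{Tsunogai}. Following a first analysis in terms of discrete scale invariance \cite{J96}, Johansen, Saleur and Sornette \cite{JSS} examined five ion concentrations. They found Lomb peaks of heights about $11$ for $Cl^-$ and $13$ for $NO_3^-$ at a log-frequency $f\approx1.2$. From synthetic series, they assigned a confidence of $99.99\%$ to a peak above $10$ with $1<f<2$. Their null hypothesis was white noise, and they expected the confidence to stay very high under other null hypotheses. Our purpose is to determine how it depends on the null hypothesis, for all Gaussian noises at once.

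It has long been known that filtering creates spurious cycles \cite{Slutzky}, and Huang {\it et al.} \cite{Huang} showed that it creates spurious log-periodicity. Zhou and Sornette \cite{Zhou} tabulated Lomb false-alarm rates by simulation for several correlated and heavy-tailed noises, and judged the Kobe evidence to be strengthened. Analytical results on the highest peak are more restricted. For white noise, Davies \cite{Davies} and Baluev \cite{Baluev} bound its false-alarm probability by counting level crossings, a method related to the tube formula \cite{Hotelling}. Delisle, Hara and S\'egransan \cite{Delisle} extend this to a covariance known up to a factor, by whitening the data. When the assumed covariance is wrong, as it is for the ordinary Lomb periodogram of correlated data, they obtain the mean periodogram but not the law of its peak. Other approaches renormalize the periodogram for one particular noise \cite{Bothmer} or rely on training data and resampling \cite{Sulis}. Replacing the sample size by an effective one is an old approximation \cite{Bartlett}, also used for random fields \cite{Worsley}. To our knowledge, it has not been turned into a valid bound for a search over a continuum of frequencies.

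In the critical earthquake model \cite{SorSam,JSS}, a concentration follows
\be
c(t)\approx A+B(t_c-t)^z+C(t_c-t)^z\cos\big(\omega\ln(t_c-t)+\phi\big),\qquad \omega=2\pi f,
\ee
and the question is whether $C\neq0$. Let $y\in\mathbb R^N$ be the de-trended series with its mean removed, and let $x_i=\ln(t_c-t_i)$. Let $P(\omega)$ be the orthogonal projector on the plane spanned by the vectors $(\cos\omega x_i)$ and $(\sin\omega x_i)$. The normalized Lomb periodogram \cite{Lomb} is $\frac12(N-1)|Py|^2/|y|^2$. The false-alarm probability of a height $h$ in the band $[\omega_1,\omega_2]$ is therefore
\be
\FAP=\Pr\Big(\max_{\omega_1\le\omega\le\omega_2}|P(\omega)y|^2>r|y|^2\Big),\qquad r=\frac{2h}{N-1}. \label{fap}
\ee
We assume $0<r<1$ and write $s=r/(1-r)$.

Our results hold for any continuously differentiable family $P(\omega)$ of orthogonal projectors of rank two. The derivative $P'$ is symmetric. It maps the plane into its orthogonal complement, and the complement into the plane. If $e_1,e_2$ is an orthonormal basis of the plane, we define the speed and the length of the family by
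\[
\ell^2=\tfrac12\big(|P'e_1|^2+|P'e_2|^2\big),\qquad \Lambda=\int_{\omega_1}^{\omega_2}\ell\,d\omega ,
\]
and we let $W(\omega)$ be the span of $e_1,e_2,P'e_1,P'e_2$. For the Lomb planes,
\be
\ell\le\frac{\sigma_x}{\sqrt{1-\Omega}},\qquad
\sigma_x^2=\frac1N\sum_k(x_k-\bar x)^2,\qquad
\Omega=\frac1N\Big|\sum_k e^{2i\omega x_k}\Big|<1 . \label{speed}
\ee
Indeed, let $X$ have the columns $\cos\omega(x_k-\bar x)$ and $\sin\omega(x_k-\bar x)$. Then $2\ell^2$ is the squared Frobenius norm of $(I-P)X'(X^TX)^{-1/2}$. That of $X'$ is $N\sigma_x^2$, and the eigenvalues of $X^TX$ are $N(1\pm\Omega)/2$.

The null hypothesis is that $y$ is a centered Gaussian vector. Its covariance $\Sigma$ may be singular and has eigenvalues $\lambda_1\ge\dots\ge\lambda_N\ge0$. Any fixed linear treatment of the data, such as smoothing, weighting or removal of the mean, is included in $\Sigma$.

\medskip
\noindent{\bf Theorem.} {\it Let $\gamma(\omega)>0$ be continuous, with $u^T\Sigma u\le\gamma(\omega)|u|^2$ for all $u\in W(\omega)$. The choice $\gamma=\lambda_1$ is always allowed. Put
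\[
\kappa_j=\frac{s\lambda_j}{\gamma},\qquad
\Phi=\prod_{j\ge3}(1+\kappa_j)^{-1/2},\qquad
m=\sum_{j\ge3}\frac{\kappa_j}{1+\kappa_j},
\]
and $K(m)=\min\big(\sqrt\pi,\,1+4.5/\sqrt m\big)$. If $m>6$ throughout the band, then
\be
\FAP\le\frac{\Phi(\omega_1)+\Phi(\omega_2)}2+\int_{\omega_1}^{\omega_2}K(m)\,\ell\,\Phi\,\sqrt{\frac{m}{2\pi(1-r)}}\;d\omega . \label{main}
\ee
The same holds with the $\lambda_j$ replaced by any smaller non-negative numbers in the definition of $\kappa_j$. In particular, let $\gamma$ be constant, let $\nu\le\sum_j\min(1,\lambda_j/\gamma)$, and suppose that $m_*=r(\nu-2)>6$. Then
\be
\FAP\le(1-r)^{(\nu-2)/2}\left[1+K(m_*)\,\Lambda\sqrt{\frac{r(\nu-2)}{2\pi(1-r)}}\;\right]. \label{eff}
\ee
One may always take for $\nu$ the effective rank $\tr\Sigma/\lambda_1$. If $\gamma$ bounds the variance only on the plane itself, both inequalities hold with $K/\sqrt r$ in place of $K$.}
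\medskip

With $K=1$ and $\nu=N-1$, the right-hand side of (\ref{eff}) is the white-noise formula of \cite{Davies,Baluev}, with its ratio of Gamma functions replaced by the leading term. The frequency-dependent form (\ref{main}) is suited to red noise, where $\lambda_1$ comes from frequencies far below the band.

We prove the theorem in four steps. The counting of crossings in the first step is Rice's method as used in \cite{Davies}, and the eigenvalue interlacing in the third goes back to Durbin and Watson \cite{DW}. The new difficulty is that correlations couple the height of the periodogram to its slope, which can increase the rate of crossings. We shall see that such a coupling also lowers the probability of reaching the level, and that this second effect prevails.

We may assume that $\Sigma$ is positive definite and that the inequality defining $\gamma$ is strict. Otherwise, we replace $\Sigma$ by $\Sigma+\epsilon I$ and $\gamma$ by $\gamma+2\epsilon$, keep the numbers $\lambda_j$, and let $\epsilon\to0$. The event in (\ref{fap}) is open and the bound is continuous, so the inequality passes to the limit.

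The first step is an exact expression for the crossing rate. Write $p=Py$, $q=y-p$ and
\[
Q=|Py|^2-r|y|^2=(1-r)\big(|p|^2-s|q|^2\big),\qquad Q'=2p^TP'q .
\]
Let $\psi_\eta$ vanish on the negative axis, rise linearly to $1$ on $[0,\eta]$ and equal $1$ beyond. Twice the maximum of $\psi_\eta(Q(\omega))$ is at most the sum of its two end values and its total variation. Taking expectations and letting $\eta\to0$ gives
\be
\FAP\le\tfrac12\Pr\big(Q(\omega_1)>0\big)+\tfrac12\Pr\big(Q(\omega_2)>0\big)+\tfrac12\int_{\omega_1}^{\omega_2}F\,d\omega, \label{rice}
\ee
where $F=\lim_{\eta\to0}\eta^{-1}\E\big[|Q'|\,;\,0<Q<\eta\big]$. The exchange of limit and integral is justified below.

Fix $\omega$ and scale $y$ so that $\gamma=1$. By simultaneous diagonalization and the law of inertia, we can write $y=\sum_kg_kv_k$ with independent standard normal $g_k$, so that
\[
\sum_kv_kv_k^T=\Sigma,\qquad Q=a_1g_1^2+a_2g_2^2-S,\qquad S=\sum_{j\ge3}b_jg_j^2 ,
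\]
with all $a_k$ and $b_j$ positive. Put $(g_1,g_2)=\rho(\cos\theta,\sin\theta)$ and
\[
a=a_1\cos^2\theta+a_2\sin^2\theta,\qquad v=v_1\cos\theta+v_2\sin\theta,\qquad w=\sum_{j\ge3}g_jv_j .
\]
Then $y=\rho v+w$ and $Q=a\rho^2-S$. Given $\theta$ and $w$, the variable $Q$ has density $e^{-(Q+S)/2a}/2a$ on $Q>-S$. On the compact band, $a$ is bounded away from zero, the $b_j$ are bounded, and $|Q'|$ is at most a constant times $|g|^2$. Dominated convergence therefore applies in (\ref{rice}).

We absorb the factor $e^{-S/2a}$ into the law of $w$. Define
\[
\beta_j=\frac{b_j}{a+b_j},\qquad \Phi_\theta=\prod_{j\ge3}(1-\beta_j)^{1/2},\qquad m_\theta=\sum_{j\ge3}\beta_j,\qquad\alpha=\frac a{1-r}.
\]
With $\langle\cdot\rangle$ the uniform average over $\theta$, we obtain
\be
\Pr(Q>0)=\langle\Phi_\theta\rangle,\qquad
F=\frac1{1-r}\Big\langle\frac{\Phi_\theta}{\alpha}\,\E_\theta|p^TP'q|\Big\rangle . \label{exact}
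\ee
Under $\E_\theta$, the $g_j$ with $j\ge3$ are independent centered normal variables of variances $1-\beta_j$, and $\rho=\sqrt{S/a}$. Thus $\E_\theta\rho^2=m_\theta$ and
\be
\E_\theta(\rho-\sqrt{m_\theta})^2\le\frac{\E_\theta(\rho^2-m_\theta)^2}{m_\theta}=\frac{2\sum\beta_j^2}{m_\theta}\le2 . \label{rho}
\ee
Since $\rho$ is an even function of $w$, it is uncorrelated with $w$.

The second step limits the coupling between height and slope. For a unit vector $n\in W$, the Cauchy--Schwarz inequality gives $(n\cdot y)^2\le(n^T\Sigma n)(y^T\Sigma^{-1}y)$, and $y^T\Sigma^{-1}y=|g|^2$. Hence, for $g\ne0$, $|g|^2$ strictly exceeds the squared length of the projection of $y$ on $W$. Let $u\ne0$ be a vector of $W$ orthogonal to the plane. For every $g$,
\be
|g|^2-\frac{Q}{1-r}=|g|^2-|p|^2+s|q|^2\ge(1+s)\frac{(u\cdot y)^2}{|u|^2}. \label{key}
\ee
The left-hand side is positive definite in $g$, so $\alpha<1$. When $(g_1,g_2)=g_0(\cos\theta,\sin\theta)$, it equals
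\[
(1-\alpha)g_0^2+\sum_{j\ge3}\Big(1+\frac{b_j}{1-r}\Big)g_j^2\;\le\;(1-\alpha)g_0^2+\sum_{j\ge3}\frac{g_j^2}{1-\beta_j}.
\]
We choose $g_0=u\cdot v/(1-\alpha)$ and $g_j=(1-\beta_j)\,u\cdot v_j$, for which the last expression equals $u\cdot y$. Since $1+s=1/(1-r)$, inequality (\ref{key}) yields
\be
\frac{(u\cdot v)^2}{1-\alpha}+\E_\theta(u\cdot w)^2\le(1-r)|u|^2 . \label{budget}
\ee
Put $\tau=m_\theta(1-\alpha)$. We have $|P'q|^2=\sum_{k=1,2}(P'e_k\cdot y)^2$, so (\ref{budget}) applied to $u=P'e_1$ and $u=P'e_2$ gives
\be
\E_\theta|P'q|^2\le2\ell^2(1-r)\max(1,\tau). \label{slope}
\ee
Within the plane, $P\Sigma P\le P$ implies $|Pv|\le1$, $\sum_k|Pv_k|^2\le2$ and $\sum_k|P'Pv_k|^2\le2\ell^2$. As $\E_\theta|Pw|^2\le\sum_{j\ge3}|Pv_j|^2$, it follows that
\be
\big\langle|Pv|^2+\tfrac12\E_\theta|Pw|^2\big\rangle\le1,\qquad
2|Pv|^2+\E_\theta|Pw|^2\le3,\qquad
\big\langle|P'Pv|^2\big\rangle\le\ell^2 . \label{plane}
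\ee

The third step shows that a large $\tau$ forces a small $\Phi_\theta$. The $b_j$ are the positive eigenvalues of $r\Sigma-\Sigma^{1/2}P\Sigma^{1/2}$, a perturbation of $r\Sigma$ of rank two. If they are ordered as $b_3\ge b_4\ge\dots$, interlacing gives $b_j\ge r\lambda_j$. This is the only place where the $\lambda_j$ enter, so smaller numbers may be used instead. Therefore
\[
\beta_j\ge\hat\beta_j=\frac{\kappa_j}{\alpha+\kappa_j},\qquad
m\le\hat m=\sum_{j\ge3}\hat\beta_j\le\frac m\alpha ,\qquad m_\theta\ge\hat m .
\]
Bernoulli's inequality gives $1+\kappa_j/\alpha\ge(1+\kappa_j)\,\alpha^{-\kappa_j/(1+\kappa_j)}$. Also, $1-\beta_j\le(1-\hat\beta_j)e^{-(\beta_j-\hat\beta_j)}$. Multiplying over $j$, we find
\[
\Phi_\theta\le\Phi\,\alpha^{m/2}\,e^{-(m_\theta-\hat m)/2}.
\]
In particular $\Pr(Q>0)\le\Phi$, which accounts for the end terms in (\ref{main}). For $k=\frac12$ and $k=1$, the function $x^ke^{-x/2}$ decreases on $x\ge2$. Hence $\Phi_\theta m_\theta^k\le\Phi\,m^k\alpha^{m/2-k}$, that is,
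\[
\frac{\Phi_\theta}\alpha\sqrt{m_\theta}\le\Phi\sqrt m\;\alpha^{(m-3)/2},\qquad
\frac{\Phi_\theta}\alpha\sqrt{m_\theta\tau}\le\Phi\sqrt m\;\sqrt{m\,\alpha^{m-4}(1-\alpha)} .
\]
For $n\ge2$, the maximum of $\alpha^n(1-\alpha)$ on $[0,1]$ is $(1+1/n)^{-n}/(n+1)\le4/(9(n+1))$. Thus $m\alpha^{m-4}(1-\alpha)\le4m/(9(m-3))$, which is below $1$ for $m>6$ and below $2/\pi$ for $m>33$. We conclude that
\be
\frac{\Phi_\theta}\alpha\sqrt{m_\theta\max(1,c\tau)}\le\Phi\sqrt m , \label{damp}
\ee
with $c=1$ if $m>6$, and with $c=\pi/2$ if $m>33$.

The fourth step estimates $F$ in two ways. Since $m_\theta\ge2$,
\[
\E_\theta|p|^2=m_\theta|Pv|^2+\E_\theta|Pw|^2\le m_\theta\big(|Pv|^2+\tfrac12\E_\theta|Pw|^2\big).
\]
We insert $\E_\theta|p^TP'q|\le(\E_\theta|p|^2\,\E_\theta|P'q|^2)^{1/2}$ into (\ref{exact}) and use (\ref{slope}), (\ref{damp}) and the first inequality of (\ref{plane}). This gives
\[
\tfrac12F\le\ell\,\Phi\sqrt{\frac m{2(1-r)}},
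\]
which is (\ref{main}) with $K=\sqrt\pi$.

The other value of $K$ is needed only for $m>33$. With $u=P'Pv$, we split
\be
p^TP'q=\sqrt{m_\theta}\,\big(\sqrt{m_\theta}\,u\cdot v+u\cdot w\big)
+\sqrt{m_\theta}\,(\rho-\sqrt{m_\theta})\,u\cdot v
+(p-\sqrt{m_\theta}\,Pv)^TP'q . \label{split}
\ee
For a standard normal $\xi$ and constants $\mu,\sigma$, one has
\be
\E|\mu+\sigma\xi|\le\sqrt{\mu^2+2\sigma^2/\pi}. \label{jensen}
\ee
To see this, multiply $\mu$ by the sign of an independent standard normal $\xi'$, which leaves the left-hand side unchanged. That sign is the conditional expectation of $\sqrt{\pi/2}\,\xi'$ given the sign, and Jensen's inequality gives (\ref{jensen}).

Let $L^2=(2/\pi)(1-r)\max(1,\pi\tau/2)$. By (\ref{jensen}) and (\ref{budget}), the first term of (\ref{split}) has mean absolute value at most $\sqrt{m_\theta}\,L|u|$. By (\ref{rho}) and (\ref{budget}), the second contributes at most $\sqrt2\,L|u|$. For the third, (\ref{rho}) and (\ref{plane}) give $\E_\theta|p-\sqrt{m_\theta}Pv|^2\le3$, so by (\ref{slope}) it contributes at most $\sqrt{3\pi}\,L\ell$. Using $m_\theta\ge m$, (\ref{damp}) and $\langle|u|\rangle\le\ell$ in (\ref{exact}), we get
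\[
\tfrac12F\le\Big(1+\frac{\sqrt2+\sqrt{3\pi}}{\sqrt m}\Big)\,\ell\,\Phi\sqrt{\frac m{2\pi(1-r)}} .
\]
As $\sqrt2+\sqrt{3\pi}<4.5$, this proves (\ref{main}). If $\gamma$ controls only the plane, we still have $|g|^2>|p|^2$, and (\ref{key}) holds with $s$ in place of $1+s$. This divides the right-hand sides of (\ref{budget}) and (\ref{slope}) by $r$, and so divides $K$ by $\sqrt r$.

To deduce (\ref{eff}), lower the $\lambda_j$ so that $\kappa_j=sc_j$ with $0\le c_j\le1$ and $\sum_{j\ge3}c_j=\nu-2$. Concavity gives $\Phi\le\Phi_*=(1-r)^{(\nu-2)/2}$ and $m\ge m_*$, hence $K(m)\le K(m_*)$. The function $G(c)=\ln(1+sc)-sc/(m_*(1+sc))$ is concave for $m_*\ge2$ and vanishes at $0$. Since $\ln m\le\ln m_*+m/m_*-1$,
\[
\ln(\Phi^2m)\le\ln m_*-1-\sum_{j\ge3}G(c_j)\le\ln m_*-1-(\nu-2)G(1)=\ln(\Phi_*^2m_*).
\]
This completes the proof.

We next show that (\ref{eff}) cannot be improved in general. {\it For all integers $5\le\nu\le N$, all $r$ and all $\Lambda\le\pi/2$, there are a covariance of effective rank $\nu$ and a family of planes of length $\Lambda$ for which}
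\be
\FAP\ge(1-r)^{(\nu-2)/2}\left[1+\Lambda\sqrt{\frac{r(\nu-2)}{2\pi(1-r)}}-4(1+m_*)e^{-m_*/2}\right]. \label{lower}
\ee
The ratio of the bounds (\ref{eff}) and (\ref{lower}) tends to $1$ as $m_*\to\infty$, uniformly in $r$.

Take white noise on the first $\nu$ coordinates, whose unit vectors we call $\delta_k$, and work in $\mathbb R^\nu$. For $0\le\omega\le\Lambda$, take the plane spanned by $\delta_1\cos\omega+\delta_3\sin\omega$ and $\delta_2\cos\omega+\delta_4\sin\omega$, so that $\ell=1$. In (\ref{exact}) we have $\alpha=1$ and $\beta_j=r$. Thus $\Pr(Q>0)=\Phi_*$ and $F=\Phi_*\sqrt s\;\E(|\xi|\,|\xi_1|)$, where $\xi$ is standard normal in $\nu-2$ dimensions. Independence of its length and direction gives
\[
\E(|\xi|\,|\xi_1|)=\frac{\E|\xi|^2\;\E|\xi_1|}{\E|\xi|}\ge\sqrt{\frac{2(\nu-2)}\pi}.
\]
Here $Q(\omega)$ is a constant plus a sinusoid of period $\pi$, and crosses any level at most twice in the band. By bounded convergence, the right-hand side of (\ref{rice}) is the mean number of intervals on which $Q>0$. There are at most two such intervals. Two can occur only if $Q$ has a positive average over its period, that is, if $y_1^2+\dots+y_4^2>2r|y|^2$. This is impossible for $r\ge1/2$. For $r<1/2$, the beta distribution gives it the probability
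\[
(1-2r)^{(\nu-4)/2}\big(1+r(\nu-4)\big)\le4(1+m_*)e^{-m_*/2}\,\Phi_* ,
\]
and (\ref{lower}) follows.

We now turn to specific null hypotheses. Suppose that the noise has constant variance and that the absolute row sums of its correlation matrix are at most $R$. Then $R$ bounds the largest eigenvalue of that matrix. Removing $d$ linear trend terms lowers its trace by at most $dR$, so (\ref{eff}) holds with $\nu=N/R-d$. When only the mean is removed, we may take
\be
\nu=N\,\frac{1-\varphi}{1+\varphi}-1,\qquad
\nu=\frac1H\Big(\frac N2\Big)^{2-2H}-1,\qquad
\nu=\frac{3N}8-1 . \label{examples}
\ee
The first value covers every noise whose correlations are at most $\varphi^{|i-j|}$ in modulus. The second covers fractional Gaussian noise with Hurst exponent $H\ge1/2$, which was simulated in \cite{Zhou}. Its $i$th row sum is $H\int_{i-1}^i[x^{2H-1}+(N-x)^{2H-1}]\,dx$, and this is at most $2H(N/2)^{2H-1}$ by concavity. The third covers white noise smoothed with the weights $(\frac14,\frac12,\frac14)$. In a long series, this smoothing replaces the familiar factor $e^{-h}$ in the bound by $e^{-3h/8}$.

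The parameters of the power law need not be known either. Consider the null model $c(t_i)=A+(B+\varepsilon_i)(t_c-t_i)^z$ of \cite{JSS}, now with correlated Gaussian $\varepsilon$. For each trial pair $(t_c,z)$, divide the data by $(t_c-t_i)^z$ and project out the two vectors that multiply $A$ and $B$. Reject only if, for every trial pair, the peak exceeds a threshold for which (\ref{eff}) with $d=2$ is below the chosen level. This test has at most that level, because the true pair is among those tried. A search over $t_c$ in the oscillating term can be included by covering. If every plane searched lies within an angle $\epsilon$ of a plane on one of finitely many curves, the triangle inequality for angles allows us to add the bounds for these curves, with $\arccos\sqrt r$ increased by $\epsilon$.

We now apply these results to the Kobe analysis. The synthetic dates of \cite{JSS} are uniform over a range of $5$ in log-time, so that $\sigma_x\approx1.44$ and $\Lambda\approx9.1$ for $1\le f\le2$. More generally, (\ref{speed}) gives $\Lambda\le11$ for any dates with $\sigma_x\le1.45$ and $\Omega\le0.3$ in this band. All numbers below are evaluations of closed formulas.

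For unsmoothed white noise with $N=53$ and $\Lambda\le11$, inequality (\ref{eff}) gives $\FAP\le2.4\times10^{-4}$ at $h=10$. The Davies--Baluev estimate, with $K=1$ and $\Lambda=9.1$, is $2.1\times10^{-2}$ at $h=6$ and $1.1\times10^{-4}$ at $h=10$. The Gaussian counts reported in \cite{JSS} for these two heights are $20$ in $1000$ and $1$ in $10\,000$. They thus agree closely with the values for {\it unsmoothed} noise. Ref.~\cite{JSS} reports tests both with and without smoothing, and we cannot tell how those particular series were processed. The measured series, however, were smoothed over three points.

The matching null hypothesis is $y_i=(\varepsilon_{i-1}+2\varepsilon_i+\varepsilon_{i+1})/4$ for $1\le i\le N$, in chronological order, followed by removal of the mean. We take $\varepsilon_0,\dots,\varepsilon_{N+1}$ independent and standard normal, so that the end points are treated like the others. Before centering, the covariance is
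\[
\Sigma_0=T^2+\tfrac1{16}\big(\delta_1\delta_1^T+\delta_N\delta_N^T\big)\le I ,
\]
where $T$ is tridiagonal with entries $\frac14,\frac12,\frac14$. Let $\zeta=\sqrt{1+i\sqrt\kappa}$ and $\mu_\pm=(1\pm\zeta)^2/4$. The recurrence for tridiagonal determinants gives
\[
D(\kappa)=\det(I+\kappa T^2)^{1/2}=\big|\det(I+i\sqrt\kappa\,T)\big|=\frac{|\mu_+^{N+1}-\mu_-^{N+1}|}{|\zeta|}.
\]
With $\chi=\mathrm{Re}\,\zeta=[(1+\sqrt{1+\kappa})/2]^{1/2}$, one has $|\mu_\pm|=\chi(\chi\pm1)/2$. In all our cases $|\mu_-/\mu_+|^{N+1}<10^{-50}$, so that, far beyond the digits quoted,
\begin{align}
D(\kappa)&=(1+\kappa)^{-1/4}\Big[\frac{\chi(\chi+1)}2\Big]^{N+1},\label{D}\\
M(\kappa)\equiv2\kappa\frac{d\ln D}{d\kappa}&=\frac{(N+1)\,\kappa\,(2\chi+1)}{4\chi^2(\chi+1)\sqrt{1+\kappa}}-\frac\kappa{2(1+\kappa)} .\label{M}
\end{align}
By interlacing, $\lambda_j$ is at least the $(j+1)$th eigenvalue of $T^2$. We use these smaller numbers in the theorem, with $\gamma=1$. Then $\Phi\le\bar\Phi=(1+s)^{3/2}/D(s)$ and $M(s)-3r\le m\le M(s)$. Whenever $M(s)-3r>6$,
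\be
\FAP\le\bar\Phi\left[1+\Lambda\sqrt{\frac{M(s)}{2(1-r)}}\;\right]. \label{kobe}
\ee
Table \ref{tab} lists the values for the published criterion, for the two largest observed peaks and for a higher threshold.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\hline
 & $N$ & $h$ & $s$ & $\bar\Phi$ & $M(s)$ & bound on $\FAP$\\
\hline
criterion of \cite{JSS} & 53 & 10 & $5/8$ & $1.24\times10^{-2}$ & 8.7 & 0.38\\
$Cl^-$ & 53 & 11 & $11/15$ & $6.6\times10^{-3}$ & 9.7 & 0.22\\
$NO_3^-$ & 52 & 13 & $26/25$ & $1.47\times10^{-3}$ & 11.9 & 0.058\\
new criterion & 53 & 20 & $10/3$ & $2.4\times10^{-7}$ & 21.5 & $1.9\times10^{-5}$\\
\hline
\end{tabular}
\caption{\label{tab}The bound (\ref{kobe}) for smoothed Gaussian noise, valid for all sampling dates with $\Lambda\le11$. The last three columns are rounded upwards.}
\end{table}

An upper bound does not by itself show that the published confidence is too high, so we also prove a lower bound. {\it For smoothed noise at the $N=53$ dates $x_i=-5i/53$, the periodogram has a local maximum above $10$ in $1<f<2$ with probability greater than $10^{-3}$.}

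Take $f=1.2$ and $r=5/13$, and regard $Q$ as a quadratic form in $\varepsilon$. The sequences $\varepsilon_i=\cos(12\pi i/53+\phi)$ span two dimensions and satisfy $|\varepsilon|^2\le53/2+2$. Smoothing multiplies them by $\cos^2(6\pi/53)$, and the result has zero mean and lies in the Lomb plane. By the min--max principle, both positive coefficients of $Q$ are at least
\[
(1-r)\,\tfrac{53}{57}\cos^4(6\pi/53)>\tfrac57(1-r).
\]
Since $Q\ge-r|y|^2$, the ordered $b_j$ are at most $r$ times the ordered eigenvalues of $\Sigma_0$. With $\kappa=7s/5=7/8$, the first formula of (\ref{exact}) and the value $\ln D(7/8)<6.755$ from (\ref{D}) give
\[
\Pr(Q>0)\ge\det(I+\kappa\Sigma_0)^{-1/2}\ge\frac1{(1+\kappa/16)\,D(\kappa)}>1.1\times10^{-3}.
\]
This event produces an interior local maximum above $10$, unless the periodogram also exceeds $10$ at $f=1$ or at $f=2$. The planes at these two frequencies are orthogonal to the one at $f=1.2$. Each exception therefore requires a fixed four-dimensional space to carry more than $10/13$ of $|y|^2$. Interlacing, now for a perturbation of rank four, bounds the probability of this by that of a chi-square variable with four degrees of freedom exceeding $Y=\frac{10}3\sum_{j\ge5}\lambda_jg_j^2$. The latter is
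\[
\E\big[(1+Y/2)e^{-Y/2}\big]\le\Big(1+\frac{M(10/3)}2\Big)\frac{(13/3)^{5/2}}{D(10/3)}<1.3\times10^{-5}.
\]
Subtracting both exceptions leaves more than $10^{-3}$.

These results should be read as follows. A confidence close to $99.99\%$ for a peak above $10$ is correct for unsmoothed white noise. It does not survive three-point smoothing, which multiplies the false-alarm rate by about ten at the very least for dates evenly spaced in log-time. A threshold of $20$ restores a confidence above $99.99\%$ for every sampling with $\Lambda\le11$. For the strongest observed peak, that of $NO_3^-$, our bound guarantees $94\%$, before allowing for the choice among five ions. The true value may be appreciably higher, because Table \ref{tab} uses $\gamma=1$ and so ignores the attenuation of the noise within the band. Once the actual dates are given, the best $\gamma(\omega)$ is the largest eigenvalue of a $4\times4$ matrix. We have not reanalyzed the measurements. Like the published figure, our Kobe numbers treat the de-trending as fixed and make no allowance for its fitted parameters.

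In conclusion, the worst-case effect of Gaussian correlations on the significance of a high Lomb peak is governed by one number, the effective rank, through the bound (\ref{eff}). This bound is asymptotically exact, including its prefactor, and it covers whole families of null hypotheses that previously had to be simulated one at a time. It requires a lower bound on the effective rank, and we have not extended it to non-Gaussian noise. Our analysis does not show that the Kobe oscillations are artifacts. It shows that their published confidence level cannot be carried over to smoothed data, and it provides valid thresholds for a new test.

\end{document}
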